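\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[hyperfootnotes=false]{hyperref}

\begin{document}
\title{Fixing the Higgs portal of singlet-doublet dark matter with leptonic $\theta_{13}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a renormalizable flavor model in which $\theta_{13}$ determines the Higgs portal coupling of singlet-doublet dark matter (DM) with no adjustable coefficient. The dark sector is a symmetry copy of an inverse seesaw, and a remnant $Z_2$ keeps it stable. For normal neutrino ordering, the DM mass $M_1$, its pseudo-Dirac splitting $\delta$, the singlet-doublet gap $\Delta M\ll M_1$ and the mixing angle $\theta_d$ obey
$\delta\sin^2\theta_d=m_3\sin^2\theta_{13}\,(M_1/2\Delta M)^2$.
This tree-level sum rule contains only observables. It holds for all values of $\theta_{12}$, $\theta_{23}$ and the CP phases, so it survives the JUNO result that strongly disfavors the earlier $A_4\times U(1)$ link. If the 248 keV LZ event is DM scattering with $\delta\simeq290$--$330$ keV, the portal coupling must be $(2.4$--$2.6)\times10^{-4}$ and $\Delta M\simeq0.08$--$0.18$ GeV.
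\end{abstract}

\maketitle

Flavor groups such as $A_4$ lead naturally to tri-bimaximal (TBM) lepton mixing~\cite{TBM,A4}, in which $\theta_{13}$ vanishes. The measured reactor angle then signals a further source of symmetry breaking, which may also act outside the lepton sector. Bhattacharya, Karmakar, Sahu and Sil~\cite{BKSS} proposed that it controls the interaction of dark matter (DM) with the Standard Model (SM). In their model one ratio $\epsilon$ of a flavon vacuum expectation value (vev) to the cutoff generates both $\theta_{13}$ and the Higgs portal coupling $Y=\epsilon^n$ of a singlet-doublet fermion.

This link has two weaknesses. First, it is not a relation between observables. The integer $n$ is free, several vevs are equated, and the operator coefficients are set to one. Once phases are allowed, the same $\theta_{13}$ arises for $\epsilon$ between 0.05 and 0.83~\cite{BKSS2}, which moves $\epsilon^3$ by more than three orders of magnitude. Second, it requires $\sin^2\theta_{12}=1/(3\cos^2\theta_{13})=0.341$. JUNO now finds $0.3036\pm0.0064$, a discrepancy of about $5.8\sigma$~\cite{KK}.

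The dark sector has also become more constrained. The LZ limit on elastic scattering~\cite{LZ24} allows only a small singlet-doublet mixing for Dirac DM~\cite{PSS}. A small Majorana mass relaxes the limit by making $Z$ exchange inelastic~\cite{TSW}. LZ has recently reported one recoil at 248 keV, with a global significance of $2.6\sigma$~\cite{LZ26}, and inelastic singlet-doublet DM can account for it~\cite{LY,BSSS}. In these fits the portal coupling is a free parameter.

Several other links between neutrinos and DM are known. Dark particles can generate $\theta_{13}$ in loops~\cite{loops}. The DM splitting can share its origin with neutrino masses through a radiative mechanism~\cite{Konar}, a type-II seesaw~\cite{BSSS} or an inverse seesaw~\cite{ADCM,DKMP,ISSLZ}. The recent model of Ref.~\cite{ISSLZ}, for instance, ties it to the splitting of a sterile neutrino, while a dark photon with its own mass and kinetic mixing sets the scattering rate. To our knowledge, an independent coupling always separates the neutrino data from the DM cross section in these constructions.

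In this letter we remove that freedom. An exchange symmetry makes the dark singlets and doublets copies of the heavy neutrinos and lepton doublets, with the same Yukawa coupling and the same singlet masses. Flavor symmetry then makes the lightest dark doublet the copy of the electron doublet, and the lightest dark singlet the copy of the heavy partner of $\nu_3$. Their coupling is therefore proportional to $U_{e3}$, and $m_3$ fixes its normalization. We will derive the resulting sum rule, Eq.~(\ref{sumrule}), and combine it with the relic density and direct searches.

The individual tools are known. They are the inverse seesaw~\cite{ISS}, minimal lepton flavor violation with a sextet~\cite{MLFV}, flavored DM~\cite{FDM}, the alignment called form dominance~\cite{FD}, and DM stability from a remnant of a non-abelian discrete group~\cite{DDM}. What is new is their combination with the exchange symmetry and the sum rule that follows.

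\begin{table}[b]
\caption{Left-handed Weyl fermions (top) and flavons (bottom). The Higgs doublet $H$ is neutral under the new symmetries.}
\label{fields}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $SU(2)_Y$ & $D_4$ & $SU(3)_\ell$ & $SU(3)_e$ & $U(1)$\\ \hline
$(\ell,\psi)$ & $2_{-1/2}$ & $2$ & $3$ & $1$ & $+1$\\
$(N,\tilde N)$ & $1_0$ & $2$ & $\bar3$ & $1$ & $-1$\\
$(S,\tilde S)$ & $1_0$ & $2$ & $\bar3$ & $1$ & $+1$\\
$(E,\tilde E)$ & $1_{-1}$ & $2$ & $3$ & $1$ & $+1$\\
$(E^c,\tilde E^c)$ & $1_{1}$ & $2$ & $\bar3$ & $1$ & $-1$\\
$e^c$ & $1_{1}$ & $1$ & $1$ & $3$ & $-1$\\
$\psi^c$ & $2_{1/2}$ & $1'$ & $1$ & $3$ & $-1$\\ \hline
$(F,\tilde F)$ & $1_0$ & $2$ & $\bar3$ & $\bar3$ & $0$\\
$\Sigma$ & $1_0$ & $1$ & $6$ & $1$ & $0$\\
$\Sigma'$ & $1_0$ & $1$ & $6$ & $1$ & $-2$\\
$\phi$ & $1_0$ & $1$ & $1$ & $1$ & $-2$
\end{tabular}
\end{ruledtabular}
\end{table}

We take the global symmetry $D_4\times SU(3)_\ell\times SU(3)_e\times U(1)$, where $U(1)$ is lepton number, with the fields of Table~\ref{fields}. The group $D_4$ has two generators. The exchange $X$ swaps the members of each pair, and the parity $P$ flips the sign of the second member. Both flip the sign of $\psi^c$. The new fermions are vector-like or neutral under the SM, so there is no gauge anomaly. The most general renormalizable mass and Yukawa terms are
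\begin{align}
-\mathcal L={}& y\,\ell HN+h\,N\Sigma S+\tfrac12h'\,S\Sigma'S\nonumber\\
&+y_E\,\ell H^\dagger E^c+M_E\,EE^c+c\,EFe^c\nonumber\\
&+\lambda\,\psi F\psi^c+(\text{image under }X)+\text{h.c.}
\label{lag}
\end{align}
Each coefficient is a number, with no flavor indices. Three absences matter below. Lepton number forbids $\ell HS$ and $N\Sigma N$, $SU(3)_\ell$ forbids $N\Sigma'^\dagger N$, and $SU(3)_e$ forbids a Higgs coupling of $\psi^c$ to the neutral singlets.

A sufficiently large positive quartic ${\rm Tr}(F^\dagger F)\,{\rm Tr}(\tilde F^\dagger\tilde F)$ selects a vacuum with $\langle F\rangle\neq0$ and $\langle\tilde F\rangle=0$. This breaks $D_4$ to the $Z_2$ generated by $P$, which stabilizes the DM. We assume no particular flavor direction for $\langle F\rangle$ or $\langle\Sigma\rangle$. Any direction can be obtained by breaking the two $SU(3)$ groups softly, with a tadpole for $\Sigma$ and a $D_4$-symmetric negative mass term along one direction of $F$ and $\tilde F$.

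The second sextet has a large positive mass squared $\Lambda^2$, and its vev is induced as in the type-II seesaw:
\begin{equation}
V\supset\Lambda^2\,{\rm Tr}\,\Sigma'^\dagger\Sigma'-\left(\kappa\,\phi\,{\rm Tr}\,\Sigma'^\dagger\Sigma+\text{h.c.}\right).
\end{equation}
We take $\kappa\sim\Lambda$ far above the vevs and the other scalar mass parameters. Then $\langle\Sigma'\rangle=\kappa\langle\phi\rangle\langle\Sigma\rangle/\Lambda^2$, and all other terms in $V$ give corrections suppressed by further powers of $\Lambda$. The Dirac and Majorana singlet mass matrices are therefore proportional:
\begin{equation}
M_N=h\langle\Sigma\rangle,\quad h'\langle\Sigma'\rangle=\varepsilon M_N,\quad
\varepsilon=\frac{h'\kappa\langle\phi\rangle}{h\Lambda^2}.
\label{prop}
\end{equation}
Field rephasings make $y$ and $\varepsilon$ positive. A suitable set of scales is $\langle\phi\rangle\sim10^5$ GeV, $\langle\Sigma\rangle\sim10^8$ GeV, $\langle F\rangle\lesssim M_E\sim10^{10}$ GeV and $\Lambda\sim10^{14}$ GeV. None of them enters the sum rule.

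We begin with the $Z_2$-even leptons. Choose the basis $\langle F\rangle={\rm diag}(F_e,F_\mu,F_\tau)$ and let $v=174$ GeV. The field $E_\alpha$ pairs with the combination $M_EE^c_\alpha+cF_\alpha e^c_\alpha$, and the orthogonal combination is the SM charged singlet. The charged leptons and the dark doublets then have masses
\begin{equation}
m_\alpha=\frac{y_Ev\,cF_\alpha}{\sqrt{M_E^2+c^2F_\alpha^2}},\qquad M_{\psi_\alpha}=\lambda F_\alpha ,
\label{charged}
\end{equation}
where moduli are understood. Both matrices are diagonal in the same basis, and both masses increase with $F_\alpha$. The lightest dark doublet is thus necessarily $\psi_e$. We call its mass $M_\psi$. The other two are heavier by at least $m_\mu/m_e\simeq207$.

The matrix $M_N$ is complex symmetric, so it can be written as $M_N=U\,{\rm diag}(M_{N_i})\,U^T$ with $U$ unitary and $M_{N_i}>0$. We rotate $N,S,\tilde N,\tilde S$ by $U^*$. By Eq.~(\ref{prop}) this diagonalizes the Dirac and Majorana terms together:
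\begin{align}
-\mathcal L\supset\sum_i\Big[&yU^*_{\alpha i}\big(\ell_\alpha HN_i+\psi_\alpha H\tilde N_i\big)\nonumber\\
&+M_{N_i}\big(N_iS_i+\tilde N_i\tilde S_i\big)\nonumber\\
&+\tfrac12\varepsilon M_{N_i}\big(S_iS_i+\tilde S_i\tilde S_i\big)\Big]+\text{h.c.}
\label{diag}
\end{align}
With $\nu_i=U^*_{\alpha i}\nu_\alpha$, the even mass matrix splits into three blocks in the bases $(\nu_i,N_i,S_i)$,
\begin{equation}
\begin{pmatrix}0&yv&0\\ yv&0&M_{N_i}\\ 0&M_{N_i}&\varepsilon M_{N_i}\end{pmatrix}.
\end{equation}
At $\varepsilon=0$ each block has the null vector $(M_{N_i},0,-yv)$. First-order perturbation theory in $\varepsilon$ gives
\begin{equation}
m_i=\frac{\varepsilon M_{N_i}\,y^2v^2}{M_{N_i}^2+y^2v^2}\simeq\frac{\varepsilon y^2v^2}{M_{N_i}}.
\label{mnu}
\end{equation}
Hence $U$ is the PMNS matrix and $m_\nu=\varepsilon y^2v^2M_N^{-1}$. Every nonsingular Majorana matrix can be obtained in this way. This includes the best fit to present data, as well as TBM with any perturbation.

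We assume normal ordering, which a recent global fit prefers at $3.8\sigma$~\cite{fit}. By Eq.~(\ref{mnu}) the lightest singlets then have $i=3$. The next ones are heavier by $m_3/m_2$, which exceeds 1.8 for $\sum m_i<0.12$ eV~\cite{Planck}. Let $M_\chi=M_{N_3}$ and $\mu=\varepsilon M_\chi$ be the Dirac and Majorana masses of the lightest dark singlet. Equation~(\ref{mnu}) becomes $y^2v^2=m_3M_\chi^2/\mu$. From Eq.~(\ref{diag}), the Higgs portal coupling between this singlet and $\psi_e$ has modulus
\begin{equation}
Y=y|U_{e3}|=\sin\theta_{13}\,\frac{M_\chi}{v}\sqrt{\frac{m_3}{\mu}}\, .
\label{Y}
\end{equation}
This replaces $Y=\epsilon^n$. The coupling vanishes in the TBM limit, and whichever perturbation of $\langle\Sigma\rangle$ generates $\theta_{13}$ also generates $Y$.

We now turn to the dark spectrum, in order to trade $M_\chi$ and $\mu$ for measurable quantities. We keep the lightest singlet and doublet, with $M_\chi<M_\psi$, and bound the effect of the others below. The phase of $U_{e3}$ can be absorbed into $\psi_e$ and $\psi_e^c$. With rows $(\tilde S_3,\psi^0_e)$ and columns $(\tilde N_3,\psi^{c0}_e)$, the Dirac mass matrix is
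\begin{equation}
\mathcal M=\begin{pmatrix}M_\chi&0\\ Yv&M_\psi\end{pmatrix}
=O_L\begin{pmatrix}M_1&0\\0&M_2\end{pmatrix}O_R^T .
\label{M}
\end{equation}
Here $O_{L,R}=\left(\begin{smallmatrix}c&s\\-s&c\end{smallmatrix}\right)_{L,R}$ are rotations by angles $\theta_{L,R}$. The lighter eigenstate $\psi_1$ is the DM, and $\Delta M=M_2-M_1$. The first row of $\mathcal M\mathcal M^T$ and the zero in $\mathcal M$ give
\begin{align}
M_\chi^2&=c_L^2M_1^2+s_L^2M_2^2,\label{a}\\
YvM_\chi&=s_Lc_L\,(M_2^2-M_1^2),\label{b}\\
M_1\tan\theta_R&=M_2\tan\theta_L.\label{c}
\end{align}
The field $\tilde S_3$ contains the light state with amplitude $c_L$. To first order in $\mu/\Delta M$, the term $\frac12\mu\tilde S_3\tilde S_3$ therefore splits $\psi_1$ into Majorana fermions $\chi_\pm$ with masses $M_1\pm\delta/2$, where
\begin{equation}
\delta=\mu\,c_L^2 .
\label{delta}
\end{equation}
Now square Eq.~(\ref{b}) and multiply it by $\mu$. By Eq.~(\ref{Y}) the left side is $m_3\sin^2\theta_{13}M_\chi^4$. By Eq.~(\ref{delta}) the right side is $\delta s_L^2(M_2^2-M_1^2)^2$. With Eq.~(\ref{a}) we obtain, for any size of the mixing,
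\begin{equation}
\delta\,s_L^2=m_3\sin^2\theta_{13}\left(\frac{c_L^2M_1^2+s_L^2M_2^2}{M_2^2-M_1^2}\right)^{2}.
\label{exact}
\end{equation}
The vector coupling of $\psi_1$ to the $Z$ is proportional to its mean doublet fraction, $\sin^2\theta_d\equiv(s_L^2+s_R^2)/2$. Using Eq.~(\ref{c}) and expanding in $\Delta M/M_1$, we arrive at
\begin{equation}
\boxed{\;\delta\,\sin^2\theta_d=m_3\sin^2\theta_{13}\left(\frac{M_1}{2\Delta M}\right)^{2}\;}
\label{sumrule}
\end{equation}
with a relative correction $3s_L^2\Delta M/M_1+O(\Delta M^2/M_1^2)$. This is our main result. Four dark observables are tied to a single neutrino quantity. With $\sin^2\theta_{13}=0.0225$~\cite{NuFIT} and $m_3=0.050$ eV, that quantity is $1.1$ meV. It rises by 17\% if the neutrino masses saturate $\sum m_i<0.12$ eV.

The states we dropped have little effect. The doublets $\psi_{\mu,\tau}$ add about $(yv/207M_\psi)^2$ or less to $s_R^2$. Relative to $\sin^2\theta_d$ this is at most of order $[2\Delta M/(207M_1\sin\theta_{13})]^2$, which is below $10^{-4}$ for $\Delta M<0.1M_1$. The heavier singlets are separated from $\psi_e$ by a gap of order $M_1$ or more. They shift $M_\psi$, which is absorbed into $\Delta M$, and they give $\psi_e^0$ a Majorana mass of the order of the neutrino masses. Their effect on Eq.~(\ref{sumrule}), like that of the approximation in Eq.~(\ref{mnu}), is of order $(yv/M_\chi)^2=m_3/\mu$. This is below $10^{-4}$ for $\delta>1$ keV.

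The sum rule also receives no large logarithm from the flavon scale. Below that scale the gauge couplings, the top Yukawa coupling and $y$ all respect $X$ and $SU(3)_\ell$. Mass terms break these symmetries only softly. The running thus preserves both the equality of the two Yukawa terms in Eq.~(\ref{diag}) and the proportionality in Eq.~(\ref{prop}), up to terms suppressed by $y_\tau^2/16\pi^2$ or $y^2/16\pi^2$. The electroweak self-energy of the doublet is included by taking $M_\psi$ to be its neutral pole mass at $Y=0$. Weak-scale gauge and top corrections remain. We have not computed them, and power counting suggests several percent.

Next we impose the relic density. For small mixing it is set by coannihilation with the doublet~\cite{GS}. For $\delta<1$ MeV and $\Delta M<0.1M_1$, Eq.~(\ref{sumrule}) gives $\sin\theta_d>10^{-4}$. Conversions then keep the singlet and doublet in chemical equilibrium~\cite{PSS}. The splitting $\delta$ and the heavier odd states play no role at freeze-out, and we can use the standard estimate~\cite{GS,ADG,LY}.

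The singlet has four states and the doublet has eight. With $x=M_1/T$, their population ratio is
\begin{equation}
w(x)=2\left(1+\Delta M/M_1\right)^{3/2}e^{-x\Delta M/M_1}.
\end{equation}
The effective cross section is $[w/(1+w)]^2$ times that of a pure doublet. The latter scales as $M_2^{-2}$ and gives the observed abundance at 1.1 TeV~\cite{ADG}. Therefore
\begin{align}
\Omega h^2&\simeq\frac{0.12}{I}\left(\frac{M_2}{1.1~{\rm TeV}}\right)^2,\nonumber\\
I&=x_f\int_{x_f}^\infty\frac{dx}{x^2}\left(\frac{w}{1+w}\right)^2,
\label{relic}
\end{align}
where we fix $x_f=25$. As $\Delta M\to0$, $I\to4/9$ and $M_1$ approaches the end point 0.73 TeV found in Ref.~\cite{LY}.

Table~\ref{line} gives the solutions of $\Omega h^2=0.12$, with $I$ evaluated by Simpson's rule. This estimate neglects the variation of $x_f$ and of the number of relativistic species, as well as gauge boson thresholds. It is close to the published numerical values $\Delta M=10.5$ GeV at 146 GeV~\cite{PSS} and 2.4 GeV at 650 GeV~\cite{LY}.

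\begin{table}[t]
\caption{The relic density line from Eq.~(\ref{relic}). The last column follows from the first through Eq.~(\ref{sigma}).}
\label{line}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\Delta M/M_1$ & $I$ & $M_1$ & $\Delta M$ & $\sigma_n\delta^2$\\
 & & (GeV) & (GeV) & (cm$^2$\,keV$^2$)\\ \hline
0.064 & 0.023 & 157 & 10 & $3.5\times10^{-47}$\\
0.032 & 0.096 & 331 & 11 & $5.6\times10^{-46}$\\
0.016 & 0.193 & 476 & 7.6 & $9.0\times10^{-45}$\\
0.008 & 0.279 & 576 & 4.6 & $1.4\times10^{-43}$\\
0.004 & 0.341 & 640 & 2.6 & $2.3\times10^{-42}$\\
0.001 & 0.408 & 702 & 0.70 & $5.9\times10^{-40}$
\end{tabular}
\end{ruledtabular}
\end{table}

Only $\chi_-$ survives in the halo. Writing $\phi=fe^{ia/f}/\sqrt2$, the Goldstone boson $a$ enters through $\mu\to\mu e^{ia/f}$. This gives the vertex $(\delta/2f)\,a\bar\chi_+\chi_-$ and the width $\Gamma(\chi_+\to\chi_-a)=\delta^3/8\pi f^2$. For $f=10^5$ GeV the lifetime is $2\times10^5\,{\rm s}\,({\rm keV}/\delta)^3$. The decay is invisible, and the coupling is far too weak to affect freeze-out.

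Direct searches probe the transition $\chi_-\to\chi_+$ through $Z$ exchange. Its strength is conventionally quoted as the cross section on a neutron in the elastic limit, $\sigma_n=G_F^2m_n^2\sin^4\theta_d/2\pi$~\cite{LY,BSSS}. Inserting Eq.~(\ref{sumrule}),
\begin{align}
\sigma_n&=\frac{G_F^2m_n^2}{2\pi}\,\frac{m_3^2\sin^4\theta_{13}}{\delta^2}\left(\frac{M_1}{2\Delta M}\right)^4\nonumber\\
&=9.4\times10^{-51}\,{\rm cm}^2\left(\frac{\rm keV}{\delta}\right)^2\left(\frac{M_1}{2\Delta M}\right)^4 .
\label{sigma}
\end{align}
For a thermal relic, $\sigma_n\delta^2$ is thus a known function of the DM mass, shown in Table~\ref{line}. All three quantities belong to the recoil spectrum, so direct searches alone can in principle test the relation.

Splittings of a few keV hardly change the recoil kinematics. The LZ limit~\cite{LZ24}, rescaled to a coupling mainly to neutrons, is then roughly $\sigma_n\lesssim10^{-46}\,{\rm cm}^2\,(M_1/{\rm TeV})$. The first two rows of Table~\ref{line} require $\delta\gtrsim1.5$ keV and $\delta\gtrsim4$ keV, and the bound grows with mass. In this model the measured $\theta_{13}$ therefore forces coannihilating DM to be inelastic.

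We can now apply the sum rule to the LZ event. Lee and Youn~\cite{LY} fitted it with a singlet-doublet model that has a symmetric Dirac mass matrix. Since $\theta_R=\theta_L$ up to $O(\Delta M/M_1)$, our light states have the same $W$, $Z$ and Higgs couplings as theirs, with their Yukawa coupling equal to $Y/2$. We can therefore use their values of $\sin^2\theta_d$ for one expected event. After the relic density and the event rate are imposed, their model still has two free parameters, $M_1$ and $\delta$.

The sum rule removes one of them. Any signal with $\delta\sin^2\theta_d>0.3$ keV implies $\Delta M/M_1<10^{-3}$. The relic density then requires $M_1\simeq0.70$--$0.73$ TeV. Table~\ref{event} gives the resulting predictions for three points of their fit. The coupling is nearly the same for all three,
\begin{equation}
Y=2.6\times10^{-4}\cos\theta_d\,\frac{M_1}{730~{\rm GeV}}\sqrt{\frac{300~{\rm keV}}{\delta}}\, .
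\end{equation}
Reference~\cite{LY} lists the origin of its Yukawa coupling of order $10^{-4}$ among the questions for an ultraviolet completion. Here its value follows from $\theta_{13}$, $m_3$, $M_1$ and $\delta$. The gap scales as the inverse fourth root of the event rate, so a factor of three in the rate changes it by only about 30\%.

\begin{table}[t]
\caption{Predictions for the LZ event at $M_1=730$ GeV. The first two columns are inputs from Ref.~\cite{LY}. The last two follow from Eqs.~(\ref{sumrule}) and (\ref{Y}).}
\label{event}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\delta$ (keV) & $\sin^2\theta_d$ & $\Delta M$ (GeV) & $Y$\\ \hline
292 & 0.016 & 0.18 & $2.6\times10^{-4}$\\
300 & 0.020 & 0.16 & $2.5\times10^{-4}$\\
331 & 0.065 & 0.083 & $2.4\times10^{-4}$
\end{tabular}
\end{ruledtabular}
\end{table}

These points pass the limits that Ref.~\cite{LY} derives from DM capture in the Sun. The first two lie below its conservative bound, $\delta<302$--$305$ keV. The third sits at its weaker bound, which relies on inefficient cooling by Higgs exchange and was obtained for a gap of 0.095 GeV. Our smaller gap gives a slightly weaker Higgs coupling.

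The exchange symmetry also predicts a visible heavy neutrino with mass $M_\chi\simeq M_1$ and active mixings $|V_\alpha|^2=|U_{\alpha3}|^2m_3/\mu$. For hierarchical light neutrinos, the standard loop result for heavy neutrino exchange gives
\begin{equation}
{\rm BR}(\mu\to e\gamma)\leq\frac{3\alpha}{8\pi}\Big(\sum_i|U_{ei}U_{\mu i}|\frac{y^2v^2}{M_{N_i}^2}\Big)^2 ,
\end{equation}
which is about $3\times10^{-14}({\rm keV}/\delta)^2$. This is below the MEG~II limit of $1.5\times10^{-13}$~\cite{MEG} for $\delta\gtrsim1$ keV.

Several questions remain open. The model takes the lepton mixing angles and phases as inputs, although any flavor pattern can be imposed on $\langle\Sigma\rangle$ without changing Eq.~(\ref{sumrule}). It does not explain the scalar mass hierarchies or the closeness of $M_\psi$ to $M_\chi$. The latter is a tuning of a few percent in the upper rows of Table~\ref{line} and of order $10^{-4}$ in Table~\ref{event}. To avoid domain walls, $D_4$ must be broken during inflation and not restored afterwards. Finally, Table~\ref{event} rests on one event and on the halo model of Ref.~\cite{LY}. Fits with smaller $\delta$ and mixing~\cite{BSSS} would lead to larger gaps. The sum rule itself depends neither on that event nor on the thermal history.

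In summary, we have turned the proposed link between $\theta_{13}$ and the Higgs portal of singlet-doublet DM into a relation among observables. It involves no flavor charge, vev ratio, operator coefficient or phase, and it is compatible with the JUNO solar angle. With the relic density it predicts $\sigma_n\delta^2$ as a function of the DM mass. If the LZ event is confirmed with $\delta\simeq290$--$330$ keV, the model requires DM near 0.73 TeV, a neutral partner about $0.08$--$0.18$ GeV above it, and a heavy neutrino of nearly the same mass. A measurement of the gap, for example at a multi-TeV lepton collider, would then determine $m_3\sin^2\theta_{13}$ from the dark sector alone.

\end{document}
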